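\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Entanglement swapping along qudit chains: threshold values for all measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swapping two mixed qubit pairs with a Bell measurement yields entanglement only above a threshold.
We study chains of $n$ noisy pairs of dimension $d$, allowing every measurement at the nodes and arbitrary postselection.
For depolarized pairs we obtain the exact entanglement threshold for all $n$ and $d$.
For pairs that are also dephased we obtain it for all $n$ and all even $d$.
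A Bell measurement on suitably encoded qubits is optimal, and below the threshold every outcome is separable.
For depolarized pairs we also determine, to within an additive constant $2$, the largest Schmidt number that can reach the ends of the chain.
At fixed visibility it decays as $1/n$, whereas the full Bell measurement makes it decay exponentially.
As a consequence, we obtain sharp swapping guarantees for arbitrary qudit states in terms of their fully entangled fractions.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement swapping \cite{Zuk} entangles two systems that have never interacted, and quantum repeaters apply it along a chain of links \cite{Briegel}.
When the links are mixed, the process can fail even though every link is entangled.
Mu\~noz, Gr\"uning, and Roa \cite{MGR} made this quantitative for two identical two-qubit $X$-states.
They found the concurrence thresholds above which two, or all four, outcomes of a Bell measurement are entangled.
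Later work treated Bell measurements on general qubit pairs \cite{Kirby,Bergou} and on noisy qudits \cite{Zangi}.

A threshold found for one measurement leaves open whether another measurement does better.
For two links this question is equivalent to asking whether a product of two channels annihilates entanglement.
That problem is solved for qubit channels \cite{FRZ,FFK}.
For two depolarizing channels in any dimension it was solved by Lami and Huber \cite{LH}, following Ref.~\cite{FZ}.
For longer sequences, Lami and Giovannetti \cite{LG} showed that deterministic operations between depolarizing channels never delay the loss of entanglement, and they treated more general protocols for qubits.
The Schmidt number under composed or local noise has been studied in Refs.~\cite{CMW,MGM}.
To our knowledge, the threshold over all measurements was not known for $d>2$ with more than two links, or for $d>2$ with both depolarization and dephasing.
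Matching bounds on the swapped Schmidt number were not known even for two links.

Here we address these questions for the links
\begin{equation}
\rho_a\propto|\Omega\rangle\langle\Omega|+\delta_a\sum_{i=1}^d|ii\rangle\langle ii|+\eps_a I,
\qquad |\Omega\rangle=\sum_{i=1}^d|ii\rangle,
\label{link}
\end{equation}
with $a=1,\dots,n$, $d\ge2$, and $\delta_a,\eps_a\ge0$.
We prove that, if $d$ is even or all $\delta_a$ vanish, the ends of the chain can be entangled if and only if
\begin{equation}
\prod_{a}\Big(1+\frac{2\delta_a}{d}+2\eps_a\Big)-\prod_{a}\Big(1+\frac{2\delta_a}{d}\Big)<2 .
\label{main1}
\end{equation}
When all $\delta_a$ vanish, we also prove that the largest attainable Schmidt number $\cK$ satisfies
\begin{equation}
\lceil\kappa\rceil\le\cK\le\lceil\kappa\rceil+2,
\qquad
\kappa=\max_{m\in[1,d]}\frac{m}{\prod_a(1+m\eps_a)} .
\label{main2}
\end{equation}
The protocols that reach these values use the familiar idea of projecting onto a subspace to suppress white noise \cite{HH,Doda}.
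The main work is to show that nothing does better.
For $d>2$ a positive partial transpose does not imply separability, so we construct decompositions of the outcome states.

There are three reasons to consider the states (\ref{link}).
They describe a maximally entangled pair after depolarization and dephasing.
They belong to the axisymmetric family \cite{ES}, a qudit counterpart of the symmetric $X$-states.
Finally, every state can be twirled into one with $\delta_a=0$, so results about them give guarantees for arbitrary links.

Section~\ref{scheme} sets up the scheme, and Sec.~\ref{features} gives two properties of the noise.
Section~\ref{swapping} computes the outcome states.
Sections~\ref{threshold} and \ref{schmidt} prove (\ref{main1}) and (\ref{main2}).
Examples follow in Sec.~\ref{examples}, and Sec.~\ref{summary} is a summary.

\section{The swapping scheme for a chain}\label{scheme}

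The nodes are labeled $0,\dots,n$, and nodes $a-1$ and $a$ share one copy of $\rho_a$.
A \emph{protocol} is any sequence of local operations and classical communication, with postselection allowed.
Its \emph{outcome} is the resulting state of nodes $0$ and $n$.
The Schmidt number of a state is the least $k$ such that the state is a mixture of vectors of Schmidt rank at most $k$ \cite{TH}.
The operators of Schmidt number at most $k$ form a closed convex cone that is stable under local filters.
For $k=1$ this is the separable cone.
We write $\cK$ for the largest Schmidt number of any outcome.

We identify a map $\Lambda$ with its Choi operator $\sum_{ij}|i\rangle\langle j|\otimes\Lambda(|i\rangle\langle j|)$.
The map is entanglement breaking (EB) if this operator is separable.
Composing an EB map with completely positive maps gives an EB map.
Let $\Ad_A(X)=AXA^\dagger$ and $\cD(X)=\tr(X)I$, and let $\Delta(X)$ be the diagonal part of $X$.
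The link (\ref{link}) corresponds to
\begin{equation}
\Lambda_a=M_a+\eps_a\cD,\qquad M_a=\id+\delta_a\Delta .
\end{equation}

Suppose that each inner node $a$ projects its two qudits onto a vector $\sum_{ij}\overline{(F_a)_{ji}}\,|ij\rangle$.
The end nodes are then left with the Choi operator of
\begin{equation}
\Phi=\Lambda_n\Ad_{F_{n-1}}\Lambda_{n-1}\cdots\Ad_{F_1}\Lambda_1 .
\label{chain}
\end{equation}
The Kraus operators of any protocol are products over the nodes.
Hence every outcome is a sum of locally filtered operators of the form (\ref{chain}).
To bound $\cK$ from above it is therefore enough to treat (\ref{chain}) for all $d\times d$ matrices $F_a$.
Since the cones are closed, we may take the $F_a$ invertible.

\section{Main features of the links}\label{features}

Let $s_1(A)\ge s_2(A)\ge\dots$ be the singular values of $A$.
The product $s_1\cdots s_j$ is the norm of the exterior power $\wedge^jA$, so it is submultiplicative.
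We use in particular
\begin{equation}
\omega(A)=s_1(A)s_2(A)\le\tfrac12\tr AA^\dagger .
\label{omega}
\end{equation}

The first property is the sufficiency part of the random-robustness formula of Vidal and Tarrach \cite{VT}, written for a general product noise.

\begin{lemma}\label{VT}
Let $\alpha,\beta>0$ and $\nu,w\ge0$.
If $\nu\,\omega(\beta^{-1/2}G\alpha^{-1/2})\le w$, then $\nu\Ad_G+w\tr(\alpha\,\cdot)\beta$ is EB.
\end{lemma}

\begin{proof}
Invertible filters bring the Choi operator to $\nu|c\rangle\langle c|+wI$.
Here $|c\rangle=\sum_ic_i|ii\rangle$, and the $c_i$ are the singular values of $\beta^{-1/2}G\alpha^{-1/2}$.
Let $x_i=\sqrt{c_i}\,z_i$ with independent uniform phases $z_i$.
The average of $|x\rangle\langle x|\otimes|\bar x\rangle\langle\bar x|$ is
$|c\rangle\langle c|+\sum_{i\ne j}c_ic_j|ij\rangle\langle ij|$.
Since $\nu c_ic_j\le w$ for $i\neq j$, subtracting $\nu$ times this average leaves a nonnegative diagonal operator.
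\end{proof}

The second property says that no encoding can reduce the dephasing by more than a factor $d/2$.
Put
\begin{equation}
\gamma_a=1+2\delta_a/d .
\end{equation}
A \emph{string} $\Psi$ is a composition, possibly empty, of maps $M_a$ and of maps $\Ad_F$ with $F$ invertible.
Its \emph{matrix} $H$ is the product of its $F$'s in the same order, and $\gamma_\Psi$ is the product of its $\gamma_a$'s.
The adjoint $\Psi^*$ is a string with matrix $H^\dagger$ and the same $\gamma_\Psi$.

\begin{lemma}\label{string}
Every string satisfies
\begin{equation}
\omega\big(\Psi(I)^{-1/2}H\big)\le1/\gamma_\Psi,
\qquad
\tr\Psi(I)\ge2\gamma_\Psi\,\omega(H).
\end{equation}
\end{lemma}

\begin{proof}
Let $X>0$, and let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\Delta(X)^{-1/2}X\Delta(X)^{-1/2}$.
They sum to $d$, so $\sqrt{\lambda_1\lambda_2}\le d/2$.
The squared singular values of $M_a(X)^{-1/2}X^{1/2}$ are $\lambda_i/(\lambda_i+\delta_a)$.
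By the Cauchy--Schwarz inequality,
\[
\omega\big(M_a(X)^{-1/2}X^{1/2}\big)^{-1}
=\sqrt{\Big(1+\frac{\delta_a}{\lambda_1}\Big)\Big(1+\frac{\delta_a}{\lambda_2}\Big)}
\ge1+\frac{\delta_a}{\sqrt{\lambda_1\lambda_2}}\ge\gamma_a .
\]
Thus replacing $X$ by $M_a(X)$ divides $\omega(X^{-1/2}H)$ by at least $\gamma_a$.
Replacing $(X,H)$ by $(FXF^\dagger,FH)$ leaves it unchanged, because $(FXF^\dagger)^{-1/2}FX^{1/2}$ is unitary.
Induction from $X=H=I$ gives the first inequality.
It implies $\omega(H)\le\omega(\Psi(I)^{1/2})/\gamma_\Psi$, and (\ref{omega}) then gives the second.
\end{proof}

\section{Swapping the links}\label{swapping}

We expand (\ref{chain}) according to the set $T\subseteq\{1,\dots,n\}$ of links at which the term $\eps_a\cD$ is chosen.
Write $\eps^T=\prod_{a\in T}\eps_a$ and $G=F_{n-1}\cdots F_1$, with $G=I$ if $n=1$.
Since $\Delta$ is EB, the term $T=\emptyset$ is $\Ad_G$ plus an EB map.

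A set $T$ with $r\ge1$ elements cuts the chain into strings $\Psi_0,\dots,\Psi_r$.
Their matrices satisfy $H_r\cdots H_0=G$, and the corresponding term is
$\Phi_T=\eps^T\Psi_r\cD\Psi_{r-1}\cdots\cD\Psi_0$.
Therefore
\begin{equation}
\Phi=\Ad_G+\sum_{T\ne\emptyset}\Phi_T+(\text{EB map}),
\qquad
\Phi_T=w_T\tr(\alpha_T\,\cdot)\,\beta_T,
\label{expansion}
\end{equation}
where
\begin{equation}
\alpha_T=\Psi_0^*(I),\qquad
\beta_T=\Psi_r(I),\qquad
w_T=\eps^T\prod_{j=1}^{r-1}\tr\Psi_j(I).
\label{terms}
\end{equation}
From now on we omit the sets $T$ with $\eps^T=0$.
Every outcome (\ref{chain}) is thus one pure state plus separable noise.
The operators $\alpha_T$ and $\beta_T$ for different $T$ need not commute, so we must compare the noise with $G$ without a common basis.

\section{The entanglement threshold}\label{threshold}

We divide the pure term among the noise terms, as in Ref.~\cite{LG}, but with weights that are valid for arbitrary postselection.
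Submultiplicativity and Lemma~\ref{string} give
\[
\omega\big(\beta_T^{-1/2}G\alpha_T^{-1/2}\big)
\le\omega\big(\beta_T^{-1/2}H_r\big)\,\omega\big(H_0\alpha_T^{-1/2}\big)\prod_{j=1}^{r-1}\omega(H_j)
\le\frac{w_T}{\nu_T},
\qquad
\nu_T=2^{|T|-1}\eps^T\prod_{a\notin T}\gamma_a .
\]
The weights $\nu_T$ do not depend on the measurements, and their sum is
\begin{equation}
\nu=\frac12\Big[\prod_a(\gamma_a+2\eps_a)-\prod_a\gamma_a\Big].
\label{nu}
\end{equation}
If $\nu\ge1$, each map $(\nu_T/\nu)\Ad_G+\Phi_T$ is EB by Lemma~\ref{VT}.
Summing over $T$ and using (\ref{expansion}), we find that $\Phi$ is EB.

For the converse let $d'=2\lfloor d/2\rfloor$, and encode a qubit in the vectors
\begin{equation}
|0_L\rangle=\sqrt{2/d'}\sum_{i\le d'/2}|i\rangle,
\qquad
|1_L\rangle=\sqrt{2/d'}\sum_{d'/2<i\le d'}|i\rangle .
\end{equation}
Every qudit is projected onto their span, and every inner node postselects the Bell state $|0_L0_L\rangle+|1_L1_L\rangle$.
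On the encoded qubit, link $a$ acts as $\id+(2\delta_a/d')\Delta+\eps_a\cD$.
With $\gamma_a'=1+2\delta_a/d'$, this map multiplies $I$ by $\gamma'_a+2\eps_a$, multiplies $\sigma_z$ by $\gamma'_a$, and fixes $\sigma_x$ and $\sigma_y$.
The outcome is therefore the unnormalized $X$-state
\begin{equation}
\begin{pmatrix}\mu&0&0&1\\0&\nu'&0&0\\0&0&\nu'&0\\1&0&0&\mu\end{pmatrix},
\qquad \mu=\nu'+\prod_a\gamma'_a,
\end{equation}
where $\nu'$ is (\ref{nu}) with $\gamma_a$ replaced by $\gamma'_a$.
Its partial transpose has the eigenvalue $\nu'-1$.
We have proved the following.

\begin{theorem}\label{thm1}
For the chain of links (\ref{link}):
\begin{itemize}
\item[a)] If $\nu\ge1$, every outcome of every protocol is separable.
\item[b)] If $\nu'<1$, Bell measurements on encoded qubits give an entangled two-qubit outcome.
\item[c)] If $d$ is even, or if all $\delta_a$ vanish, then $\nu'=\nu$, and (\ref{main1}) is necessary and sufficient for an entangled outcome.
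\end{itemize}
\end{theorem}

Without dephasing the condition is simply
\begin{equation}
\prod_a(1+2\eps_a)<3 .
\label{iso}
\end{equation}

\section{Thresholds for the Schmidt number}\label{schmidt}

In this section all $\delta_a$ vanish.
We assume that some $\eps_a>0$, since otherwise $\cK=\kappa=d$.
Define
\begin{equation}
\Pi(m)=\prod_a(1+m\eps_a),
\qquad
W(m)=\sum_{T\ne\emptyset}\eps^Tm^{|T|-1}=\frac{\Pi(m)-1}{m},
\end{equation}
and let $m_*\in[1,d]$ attain the maximum in (\ref{main2}).
Then $m_*$ minimizes $1/m+W(m)$ on $[1,d]$, and the minimum is $1/\kappa$.

\subsection{Swapping in a subspace}

Let $m\le d$ be an integer.
Project every qudit onto its first $m$ levels and perform $m$-dimensional Bell measurements.
The outcome corresponds to $\id+W(m)\cD$ on $m\times m$ matrices.
A state on $\mathbb{C}^m\otimes\mathbb{C}^m$ whose overlap with a maximally entangled state is $f$ has Schmidt number at least $mf$ \cite{TH}.
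This gives
\begin{equation}
\cK\ge\frac{m+W(m)}{\Pi(m)}=g(m)+\frac{1-1/\Pi(m)}{m},
\qquad g(m)=\frac{m}{\Pi(m)} .
\label{lower}
\end{equation}
If $m_*$ is an integer, then $\cK\ge\kappa$ follows at once.

Otherwise $m_*$ is an interior maximum of $g$.
We have $g'=(1-S)/\Pi$ with $S(x)=\sum_ax\eps_a/(1+x\eps_a)$, so $S(m_*)=1$.
For $x\ge m_*$ it follows that $S(x)\le x/m_*$ and $\Pi(x)\ge1+S(m_*)=2$.
Hence $-g'(x)\le(x-m_*)/(2m_*)$.
For $m=\lceil m_*\rceil$ we obtain $g(m)\ge\kappa-1/(4m_*)$.
The last term of (\ref{lower}) is at least $1/(2m)\ge1/(4m_*)$.
In all cases, then, $\cK\ge\lceil\kappa\rceil$.

\subsection{Reducing the noise to one product}

For the upper bound we cannot treat the terms $\Phi_T$ one at a time, because each would favor a different subspace dimension.
We merge them using weighted geometric means of matrices, whose relation to log-majorization is classical \cite{AH}.

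\begin{lemma}\label{mean}
Let $A_T,B_T>0$ be finitely many pairs of matrices, and let $\theta_T>0$ sum to $1$.
For any matrix $G$ there are $\alpha,\beta>0$ such that
$\sum_T\theta_T\tr(A_T\,\cdot)B_T-\tr(\alpha\,\cdot)\beta$ is EB and, for all $j$,
\begin{equation}
\prod_{i\le j}s_i\big(\beta^{-1/2}G\alpha^{-1/2}\big)
\le\prod_T\Big[\prod_{i\le j}s_i\big(B_T^{-1/2}GA_T^{-1/2}\big)\Big]^{\theta_T}.
\label{logmaj}
\end{equation}
\end{lemma}

\begin{proof}
By induction it is enough to treat two terms, with weights $1-\theta$ and $\theta$.
For invertible $L,R$, the substitution $(A,B,G)\to(R^\dagger AR,\,LBL^\dagger,\,LGR)$ preserves the singular values of $B^{-1/2}GA^{-1/2}$ and the EB property.
We may therefore assume that $A_1=B_1=I$, $A_2=\operatorname{diag}(x_i)$, and $B_2=\operatorname{diag}(y_j)$.
Take $\alpha=A_2^\theta$ and $\beta=B_2^\theta$.
The Choi operator of the difference is diagonal, with entries $1-\theta+\theta x_iy_j-(x_iy_j)^\theta\ge0$.
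Inequality (\ref{logmaj}) is the three-lines theorem for $z\mapsto\wedge^j(B_2^{-z/2}GA_2^{-z/2})$ on the strip $0\le\re z\le1$.
\end{proof}

We apply the lemma to (\ref{expansion}) with
\[
\theta_T=\frac{\eps^Tm_*^{|T|-1}}{W(m_*)},\qquad
A_T=\frac{w_T}{\theta_T}\,\alpha_T,\qquad
B_T=\beta_T .
\]
Let $u_i=1/s_i(\beta^{-1/2}G\alpha^{-1/2})$, so that $0<u_1\le u_2\le\dots\le u_d$.
After invertible local filters, the Choi operator of $\Phi$ is a separable operator plus
\begin{equation}
\varrho=|\Omega\rangle\langle\Omega|+\sum_{i,j}u_iu_j|ij\rangle\langle ij| .
\label{varrho}
\end{equation}
We claim that every probability vector $h_1\ge\dots\ge h_d\ge0$ satisfies
\begin{equation}
\sum_ih_i^2+\Big(\sum_ih_iu_i\Big)^2\ge\frac1\kappa .
\label{key}
\end{equation}

To prove this, put $m=1/\sum_ih_i^2\in[1,d]$ and $\ell(A)=\sum_ih_i\log s_i(A)^2$.
Since $h$ is decreasing, $\ell$ is a nonnegative combination of the functions $\log(s_1\cdots s_j)$.
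Thus $\ell(AA')\le\ell(A)+\ell(A')$, and (\ref{logmaj}) passes to $\ell$.
If $\tr AA^\dagger=1$, the inequalities of Gibbs and Jensen give
\[
\ell(A)\le\sum_ih_i\log h_i\le-\log m .
\]
In (\ref{terms}) we now have $\alpha_T=H_0^\dagger H_0$, $\beta_T=H_rH_r^\dagger$, and $\tr\Psi_j(I)=\tr H_jH_j^\dagger$.
Up to unitaries on both sides, $B_T^{-1/2}GA_T^{-1/2}$ is therefore $(\theta_T/\eps^T)^{1/2}$ times a product of $|T|-1$ matrices of unit Hilbert--Schmidt norm.
Hence
\[
\ell\big(B_T^{-1/2}GA_T^{-1/2}\big)\le(|T|-1)\log\frac{m_*}{m}-\log W(m_*).
\]
Let $\tau=\sum_T\theta_T(|T|-1)=m_*W'(m_*)/W(m_*)$.
Averaging over $T$ and using the arithmetic--geometric mean inequality, we obtain
\[
\Big(\sum_ih_iu_i\Big)^2\ge\prod_iu_i^{2h_i}\ge W(m_*)\Big(\frac{m}{m_*}\Big)^{\tau}.
\]
The left side of (\ref{key}) is thus at least $\varphi(m)=1/m+W(m_*)(m/m_*)^\tau$.
This function is convex in $\log m$.
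At $m_*$ it has the same value and derivative as $1/m+W(m)$, which is minimal there on $[1,d]$.
So $m_*$ also minimizes $\varphi$ on $[1,d]$, and $\varphi(m)\ge1/\kappa$.
This proves (\ref{key}).

\subsection{Decomposing the outcome}

It remains to decompose (\ref{varrho}) into vectors of low Schmidt rank.
We use Gram matrices of unit vectors with small overlaps.
The next lemma is a converse to the weighted form of the Welch bound \cite{Welch}.
Its proof examines the minimizers of a frame potential, an approach that goes back to Ref.~\cite{BF}.

\begin{lemma}\label{frame}
Let $0\le p_i<1$ and $q_i=1-p_i$ for $i=1,\dots,d$, and let $k$ be an integer with $k-2>\sum_lp_l^2$.
There are random unit vectors $v_1,\dots,v_d\in\mathbb{C}^k$ such that
\begin{equation}
\mathbb{E}\,|\langle v_i,v_j\rangle|^2\le\frac{q_iq_j}{k-2-\sum_lp_l^2}\qquad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
For a tuple $v$ of unit vectors let $K_{ij}=\langle v_i,v_j\rangle=v_i^\dagger v_j$ and $N_{ij}=|K_{ij}|^2$.
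Put $P=\operatorname{diag}(p_i)$ and $b=\operatorname{diag}(1/q_i)$, and define
\[
C=(I-KP)\,b\,(I-PK)\ge0,
\qquad\text{so that}\qquad
C_{ii}=q_i+\sum_{l\ne i}\frac{p_l^2}{q_l}N_{li}.
\]
For $i<j$ abbreviate
\[
b_{[ij]}=\frac1{q_i}+\frac1{q_j},\qquad
C_{[ij]}=C_{ii}+C_{jj},\qquad
R_{ij}=\re\big(\overline{K_{ij}}\,C_{ij}\big).
\]
Fix weights $Q_{ij}\ge0$, and let $v$ minimize $\sum_{i<j}Q_{ij}N_{ij}$.

\emph{First variation.}
We have $C-b=KY+Y^\dagger K$ with $Y=-Pb+\frac12PbPK$.
The displacement $v_j\to v_j+t\sum_lv_lY_{lj}$ therefore changes the Gram matrix by $t(C-b)$ to first order.
After normalizing the vectors, stationarity gives
\begin{equation}
\sum_{i<j}Q_{ij}\big[2R_{ij}-N_{ij}\big(C_{[ij]}-b_{[ij]}\big)\big]=0 .
\label{first}
\end{equation}

\emph{Second variation.}
Let $x_1,\dots,x_d$ be the columns of $\Xi C^{1/2}$, where $\Xi$ is a $k\times d$ matrix of independent standard complex Gaussians.
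Then $\mathbb{E}\,x_jx_i^\dagger=C_{ij}I$ and $\mathbb{E}\,x_jx_i^{\mathsf T}=0$.
Put $y_i=(I-v_iv_i^\dagger)x_i$, and replace $v_i$ by $(v_i+ty_i)/\sqrt{1+t^2\|y_i\|^2}$.
The coefficient of $t^2$ in $N_{ij}$ is
\[
\big|\langle y_i,v_j\rangle+\langle v_i,y_j\rangle\big|^2
+2\re\big(\overline{K_{ij}}\langle y_i,y_j\rangle\big)
-N_{ij}\big(\|y_i\|^2+\|y_j\|^2\big).
\]
The three terms have expectations $C_{[ij]}(1-N_{ij})$, $2(k-2+N_{ij})R_{ij}$, and $-(k-1)N_{ij}C_{[ij]}$.
Minimality gives
\begin{equation}
\sum_{i<j}Q_{ij}\big[C_{[ij]}(1-kN_{ij})+2(k-2+N_{ij})R_{ij}\big]\ge0 .
\label{second}
\end{equation}
Subtracting $k-2$ times (\ref{first}) turns the bracket into
\[
C_{[ij]}(1-2N_{ij})+2N_{ij}R_{ij}-(k-2)b_{[ij]}N_{ij}.
\]
Since $C\ge0$, we have $2R_{ij}\le2|C_{ij}|\le C_{[ij]}$.
It follows that
\begin{equation}
\sum_{i<j}Q_{ij}Z_{ij}(v)\le0,
\qquad
Z_{ij}(v)=(k-2)b_{[ij]}N_{ij}-C_{[ij]} .
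\label{Z}
\end{equation}

\emph{Averaging.}
The vectors $Z(v)$, for all tuples $v$, have a compact convex hull.
If this hull missed the nonpositive orthant, a separating hyperplane would give weights $Q\ge0$ for which (\ref{Z}) fails at every $v$.
Hence there is a random tuple with $\mathbb{E}Z_{ij}\le0$ for all $i<j$.
Let $\vartheta=\max_{i<j}\mathbb{E}N_{ij}/(q_iq_j)$.
Then $\mathbb{E}C_{ii}\le q_i(1+\vartheta\sum_lp_l^2)$.
At a pair attaining the maximum, $\mathbb{E}Z_{ij}\le0$ yields
\[
(k-2)\vartheta\,(q_i+q_j)\le(q_i+q_j)\Big(1+\vartheta\sum_lp_l^2\Big),
\]
which is the assertion.
\end{proof}

We now choose the $p_i$.
Let $\sigma>0$ solve $\sigma=\sum_iu_i\max\{0,1-\sigma u_i\}$.
A solution exists because the right side is continuous, nonincreasing, and positive at $\sigma=0$.
Set $p_i=\max\{0,1-\sigma u_i\}$.
These numbers are decreasing in $i$ and not all zero, and
\[
q_i\le\sigma u_i,\qquad
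\sum_ip_iu_i=\sigma,\qquad
\sum_ip_i(1-p_i)=\sigma^2 .
\]
For $h_i=p_i/\sum_lp_l$, the left side of (\ref{key}) equals $1/\sum_lp_l$.
Hence $\sum_lp_l\le\kappa$.

Take $k=\lceil\kappa\rceil+2$, so that $k-2-\sum_lp_l^2\ge\sigma^2>0$.
Lemma~\ref{frame} gives unit vectors in $\mathbb{C}^k$ with $\mathbb{E}N_{ij}\le u_iu_j$ for $i\ne j$.
With independent uniform phases $z_i$, the random vector $\sum_{ij}z_i\bar z_jK_{ij}|ij\rangle$ has Schmidt rank at most $k$.
Its average projector is
\[
|\Omega\rangle\langle\Omega|+\sum_{i\ne j}\mathbb{E}N_{ij}\,|ij\rangle\langle ij| .
\]
The operator (\ref{varrho}) exceeds this by a nonnegative diagonal operator, so its Schmidt number is at most $k$.
We have proved the following.

\begin{theorem}\label{thm2}
For any $n$, any $d$, and any chain of links (\ref{link}) with all $\delta_a=0$:
\begin{itemize}
\item[a)] Bell measurements in subspaces of dimension $\lceil m_*\rceil$ give an outcome of Schmidt number at least $\lceil\kappa\rceil$.
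\item[b)] No protocol gives an outcome of Schmidt number greater than $\lceil\kappa\rceil+2$.
\end{itemize}
\end{theorem}

\section{Examples}\label{examples}

\subsection{Two-qubit $X$-states}

Consider an $X$-state with $\rho_{23}=0$, $\rho_{14}\neq0$, $\rho_{22}\rho_{33}>0$, and
$\sqrt{\rho_{11}\rho_{44}}\ge|\rho_{14}|+\sqrt{\rho_{22}\rho_{33}}$.
Invertible diagonal filters bring it to the form (\ref{link}) with
\[
\eps=\frac{\sqrt{\rho_{22}\rho_{33}}}{|\rho_{14}|},
\qquad
1+\delta+\eps=\frac{\sqrt{\rho_{11}\rho_{44}}}{|\rho_{14}|}.
\]
Such filters do not change which outcomes can be postselected.
For two identical links, (\ref{main1}) becomes
\[
|\rho_{14}|^2>2\sqrt{\rho_{11}\rho_{22}\rho_{33}\rho_{44}} .
\]
This is the lower of the two thresholds of Ref.~\cite{MGR}.
For these states, then, no other measurement can improve on it, and (\ref{main1}) is its extension to unequal links, longer chains, and higher dimensions.

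\subsection{Isotropic states}

An isotropic link of visibility $\eta_a$ has $\delta_a=0$ and $\eps_a=(1-\eta_a)/(d\eta_a)$.
For two links, (\ref{iso}) reads
\[
(d^2+2d-2)\eta_1\eta_2>2+(d-2)(\eta_1+\eta_2),
\]
which recovers the criterion of Lami and Huber \cite{LH}.
For $n$ equal links it reads
\begin{equation}
\eta>\frac{2}{2+d\,(3^{1/n}-1)} .
\end{equation}
The full Bell measurement requires $\eta^n>1/(d+1)$, and deterministic operations between the links cannot improve on that \cite{LG}.
At fixed $\eta<1$, postselection therefore changes the greatest useful chain length from logarithmic to linear in $d$.

Theorem~\ref{thm2} reveals a second threshold.
For $n\ge2$ the unconstrained maximizer in (\ref{main2}) is $d\eta/[(n-1)(1-\eta)]$.
Provided that it is at least $1$,
\begin{equation}
\kappa=
\begin{cases}
d\,\eta^n, & \eta\ge1-1/n,\\[1ex]
\dfrac{d\,\eta}{n(1-\eta)}\Big(1-\dfrac1n\Big)^{n-1}, & \eta\le1-1/n .
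\end{cases}
\end{equation}
Above $\eta=1-1/n$ the full Bell measurement is optimal to within $2$.
Below it, $\kappa$ decays only as $1/n$.
For instance, take $d=1000$, $\eta=1/2$, and $n=10$.
The full Bell measurement gives a separable state, since $2^{-10}<1/1001$.
Yet $\kappa=100\,(9/10)^9\approx38.7$, so $39\le\cK\le41$.

\subsection{Arbitrary states}

Let the links be arbitrary two-qudit states with fully entangled fractions $f_a>1/d^2$.
Local unitaries and twirling \cite{HH} turn them into isotropic states with
\[
\eps_a=\frac{d(1-f_a)}{d^2f_a-1}.
\]
Hence (\ref{iso}) guarantees an entangled outcome, and a Schmidt number of at least $\lceil\kappa\rceil$ can always be reached.
Isotropic links show that, among guarantees depending only on the $f_a$, the first is the best possible and the second can be raised by at most $2$.

\section{Summary}\label{summary}

We have extended the swapping thresholds of Ref.~\cite{MGR}, and the two-link criterion of Ref.~\cite{LH}, to depolarized and dephased qudit chains of any length with arbitrary measurements.
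The entanglement threshold (\ref{main1}) is exact for even $d$, and for all $d$ in the absence of dephasing.
For depolarized links, (\ref{main2}) fixes the attainable Schmidt number to within $2$, uniformly in the dimension, the length, and the noise.

Some questions remain open here.
For odd $d$ with dephasing, Theorem~\ref{thm1} only places the threshold between (\ref{main1}) and the same expression with $d-1$ in place of $d$.
The family (\ref{link}) does not contain every two-qubit $X$-state, even up to filters.
Finally, our results concern one copy of each link and do not optimize the success probability, which can be exponentially small in $n$.

\end{document}
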